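\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\vf{\mathrm{VF}}
\newcommand\fodd{\mathcal{F}_{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Erd\H{o}s--P\'osa ratio for odd cycles in planar graphs is at most 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be the largest number of pairwise vertex-disjoint odd cycles in a graph, and let $\tau$ be the smallest number of vertices whose deletion makes the graph bipartite.
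We prove that $\tau \le 3\nu-1$ for every non-bipartite planar graph.
The best previous bound, due to Puhlmann and Schlomberg, was $\tau\le 4\nu$.
The proof also gives a polynomial-time $3$-approximation for packing odd cycles in planar graphs, and it bounds the integrality gap of the packing LP by $3$.
\end{abstract}

\section{Introduction}

An \emph{odd cycle packing} in a graph $G$ is a set of pairwise vertex-disjoint odd cycles, and an \emph{odd cycle transversal} is a vertex set that meets every odd cycle.
We write $\nu(G)$ for the size of a largest packing and $\tau(G)$ for the size of a smallest transversal.
Disjoint cycles have to be hit by different vertices, so $\nu(G)\le\tau(G)$.

For the family of all cycles, Erd\H{o}s and P\'osa~\cite{EP} proved that the transversal number is also bounded from above by a function of the packing number.
Reed~\cite{Reed} showed that the corresponding statement for odd cycles fails in the projective plane but holds in the plane.

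The supremum of $\tau(G)/\nu(G)$ over all non-bipartite planar graphs is the \emph{Erd\H{o}s--P\'osa ratio} of the problem.
The graph $K_4$ shows that it is at least $2$.
It was bounded by $10$ by Fiorini, Hardy, Reed and Vetta~\cite{FHRV}, by $6$ by Kr\'al', Sereni and Stacho~\cite{KSS}, and most recently by $4$ by Puhlmann and Schlomberg~\cite{PS}.
We lower the bound to $3$.

\begin{theorem}\label{thm:main}
Every planar graph $G$ that contains an odd cycle satisfies $\tau(G)\le 3\nu(G)-1$.
\end{theorem}

Equality holds for $K_4$.
We do not determine the ratio, however.
As already noted in~\cite{KSS}, no planar graph with $\tau>2\nu$ is known, and whether $\tau\le2\nu$ always holds remains open.

A packing and a transversal as in Theorem~\ref{thm:main} can be found in polynomial time.
Every transversal bounds the value of the fractional packing LP from above, so our packing has at least one third of that value.
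For odd cycles this improves the $(3+\varepsilon)$-approximation of Schlomberg, Thiele and Vygen~\cite{STV}.
It also improves Schlomberg's bound of slightly less than $3.5$ on the integrality gap~\cite{Sch}.
These two earlier results apply more generally to the uncrossable cycle families of Goemans and Williamson~\cite{GW}, for which the Erd\H{o}s--P\'osa ratio in planar graphs is below $8.38$~\cite{Sch}.

Theorem~\ref{thm:main} brings odd cycles level with the family of all cycles in planar graphs.
There the factor $3$ is due to Chen, Fu and Shih~\cite{CFS} and Ma, Yu and Zang~\cite{MYZ}, and the factor $2$ is conjectured~\cite{KLL}.
For edge-disjoint odd cycles and edge transversals in planar graphs, Kr\'al' and Voss~\cite{KV} proved the optimal factor $2$.

\medskip

Section~\ref{sec:prelim} translates the problem into the language of plane hypergraphs.
Section~\ref{sec:main} outlines the argument and derives Theorem~\ref{thm:main} from one lemma about such hypergraphs.
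That lemma is proved in Section~\ref{sec:clouds}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{KSS}, we allow $G$ to be \emph{signed}: each edge is labelled odd or even, and an edge set is odd if it contains an odd number of odd edges.
Ordinary graphs are the case in which all edges are odd.

Fix an embedding of $G$ in the plane, and let $\cF(G)$ be its set of faces.
For a face $F$, let $V(F)$ be the set of vertices on its boundary, and let $E(F)$ be the set of edges that have $F$ on exactly one side.
We call $F$ \emph{odd} if $E(F)$ is odd, and we denote the set of odd faces by $\fodd(G)$.
All degrees in $E(F)$ are even, so the boundary of an odd face contains an odd cycle.
Every edge lies in zero or two of the sets $E(F)$, so $|\fodd(G)|$ is even.

\begin{definition}[Plane hypergraph]
A \emph{hypergraph} $H$ consists of a nonempty finite set $W$ of \emph{nodes} and a finite family of nonempty subsets of $W$, the \emph{hyperedges}.
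A subset may occur several times.
The \emph{incidence graph} $B(H)$ joins each hyperedge to its nodes.
We call $H$ \emph{connected} if $B(H)$ is connected, and \emph{plane} if $B(H)$ is given with an embedding in the plane.
In a plane hypergraph, a node or hyperedge is \emph{outer} if it lies on the boundary of the unbounded face of $B(H)$, and \emph{inner} otherwise.
\end{definition}

Two nodes are \emph{adjacent} if some hyperedge contains both.
Cliques and independent sets refer to this relation, and $N[x]$ consists of $x$ and the nodes adjacent to it.

The plane graph $G$ defines a hypergraph $H_G$ on the node set $\cF(G)$, in which each vertex $v$ is the hyperedge $\{F: v\in V(F)\}$.
Its incidence graph is the \emph{vertex-face incidence graph} $\vf(G)$.
This graph is planar, and we fix an embedding of it.
The independent sets of $H_G$ are the sets of pairwise vertex-disjoint faces.
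The following definition is the hypergraph form of a notion from~\cite{PS}.

\begin{definition}[$Y$-transversal]
Let $H$ be a hypergraph with node set $W$, and let $Y\subseteq W$ be \emph{even}, that is, of even cardinality.
A set $X$ of hyperedges is a \emph{$Y$-transversal} if every component of $B(H)[W\cup X]$ contains an even number of nodes of $Y$.
\end{definition}

Equivalently, $B(H)[W\cup X]$ contains a \emph{$Y$-join}, an edge set whose vertices of odd degree are exactly the elements of $Y$.
Hence $X$ remains a $Y$-transversal if we enlarge $X$ or pass to a hypergraph with a larger incidence graph.
We say that $X$ \emph{connects} a set $Q$ of nodes if $Q$ lies in one component of $B(H)[W\cup X]$.
In that case $X$ is a $Y$-transversal for every even $Y\subseteq Q$.
We write $\oplus$ for symmetric difference.

\begin{proposition}\label{prop:joins}
Let $H$ be a hypergraph with node set $W$, and let $X$ and $X'$ be sets of hyperedges.
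\begin{enumerate}[label=(\alph*)]
\item If $X$ is a $Y$-transversal and $X'$ is a $Y'$-transversal, then $X\cup X'$ is a $(Y\oplus Y')$-transversal.
\item Let $Z_1,\dots,Z_d\subseteq W$ be disjoint, and add to $B(H)[W\cup X]$ an edge between any two nodes in the same set $Z_i$.
Suppose that every component of the resulting graph contains an even number of nodes of $Y$.
Then there are even sets $Y_i\subseteq Z_i$ such that $X$ is a $(Y\oplus Y_1\oplus\dots\oplus Y_d)$-transversal.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), take the symmetric difference of the two joins.
For (b), take a $Y$-join $J$ in the enlarged graph.
Let $Y_i$ consist of the nodes of $Z_i$ that meet an odd number of added edges of $J$.
Then $Y_i$ is even, and the other edges of $J$ form a $(Y\oplus Y_1\oplus\dots\oplus Y_d)$-join.
\end{proof}

We also recall why these transversals are the right objects, see~\cite{FHRV,KSS,PS}.

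\begin{proposition}\label{prop:faces}
A set $X\subseteq V(G)$ is an odd cycle transversal of $G$ if and only if it is an $\fodd(G)$-transversal in $H_G$.
\end{proposition}
\begin{proof}
Suppose that $X$ misses an odd cycle $C$.
The edge set of $C$ is the symmetric difference of the sets $E(F)$ over the faces $F$ inside $C$, so an odd number of these faces is odd.
No vertex of $X$ lies both on a face inside $C$ and on a face outside $C$.
Hence some component of $\vf(G)[\cF(G)\cup X]$ contains an odd number of odd faces.

Conversely, given such a component, take the symmetric difference of the sets $E(F)$ over its faces.
This edge set is odd and has even degrees, so it contains an odd cycle.
It contains no edge incident with $X$, because the faces on the two sides of such an edge lie in the same component.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{High-level outline}

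We use the clouds of Kr\'al', Sereni and Stacho~\cite{KSS}.

\begin{definition}[Cloud]
Consider the subgraph of $\vf(G)$ induced by the odd faces and the vertices on their boundaries.
Its components are the \emph{clouds} of $G$.
We view each cloud as a connected plane hypergraph whose nodes are odd faces and whose hyperedges are vertices of $G$.
\end{definition}

In~\cite{KSS} and~\cite{PS}, a transversal pays once for correcting parities within each cloud.
It pays two more vertices per cloud for the connections between clouds, one at each end of a connection.
If the faces of a cloud pairwise intersect, the first cost can be $2$ while only one of these faces can be packed.
This is where the factor $4$ arises in~\cite{PS}.

We change the argument in two places.
First, we choose disjoint faces in all clouds, delete their vertices and recurse on the remaining graph.
This replaces the $T$-join duality used in~\cite{KSS}, and it means that the end of a connection costs something only if it lies on a chosen face.
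Second, we build the connections so that each new cloud is reached from its unbounded face.
We choose the faces so that the vertex at which a cloud is reached can also be used for the parity correction.
A cloud with $k$ chosen faces then costs $3k-1$ including this vertex, plus $1$ for the other end of its connection.

\subsection{Detailed proof}

The choice of faces within a cloud is made by the following lemma, which we prove in Section~\ref{sec:clouds}.

\begin{lemma}\label{lem:cloud}
Every connected plane hypergraph has a nonempty independent set $I$ with the following property.
For every even set $Y$ of nodes there is a $Y$-transversal of size at most $3|I|-1$.
Moreover, this transversal can be chosen to contain any one prescribed outer hyperedge that meets $I$.
\end{lemma}

It is essential that $I$ is fixed before $Y$ and the prescribed hyperedge are known.
We deduce a statement that is stronger than Theorem~\ref{thm:main}.

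\begin{theorem}\label{thm:extend}
Let $G$ be a plane graph that contains an odd cycle.
There is a nonempty set $\cI$ of pairwise vertex-disjoint odd faces such that, with $U:=\bigcup_{F\in\cI}V(F)$, every odd cycle transversal of $G-U$ can be extended to one of $G$ by adding at most $3|\cI|-1$ vertices.
\end{theorem}
\begin{proof}
Let $B_1,\dots,B_d$ be the clouds, and let $W_i$ be the set of faces in $B_i$.
We have $d\ge1$ by Proposition~\ref{prop:faces}.
Apply Lemma~\ref{lem:cloud} to each $B_i$ to obtain $I_i\subseteq W_i$, and put $\cI:=I_1\cup\dots\cup I_d$.
Faces in different clouds share no vertex, so the faces in $\cI$ are pairwise vertex-disjoint.

Let $X$ be an odd cycle transversal of $G-U$.
For $A\subseteq V(G)$ define
\[
\Gamma(A):=\vf(G)[\cF(G)\cup A]\;\cup\; B_1\cup\dots\cup B_d .
\]
The set $X\cup U$ is an odd cycle transversal of $G$.
By Proposition~\ref{prop:faces}, every component of $\Gamma(X\cup U)$ therefore contains an even number of odd faces.

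\medskip\noindent\emph{Connecting the clouds.}
Let $K$ be a component of $\Gamma(X\cup U)$ that contains a cloud.
Among the clouds in $K$, choose one that contains a point farthest from the origin, and call it the \emph{root} of $K$.
The root lies in the unbounded face of every other cloud in $K$.

Initially only the root is \emph{reached}.
While $K$ contains an unreached cloud, take a shortest path $P$ in $K$ from an unreached cloud to a reached one.
Say that $P$ starts at $u_i$ in the unreached cloud $B_i$ and ends at $u_i'$.
Declare $B_i$ reached.

No internal vertex of $P$ belongs to a cloud, and all neighbours of an odd face belong to its cloud.
So $u_i$ and $u_i'$ are vertices of $G$, and $P$ uses no edge of a cloud.
Thus every vertex of $G$ on $P$ lies in $X\cup U$.
Since $U$ is contained in the clouds, those other than $u_i$ and $u_i'$ lie in $X$.
We conclude that
\begin{equation}\label{eq:path}
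P\subseteq\Gamma(X\cup\{u_i,u_i'\}),\qquad\text{and if $u_i\notin X$, then $u_i$ lies on a face of $I_i$.}
\end{equation}

The clouds reached before $B_i$, the paths chosen before $P$, and $P-u_i$ together form a connected graph.
This graph is disjoint from $B_i$ and contains the root, so it lies in the unbounded face of $B_i$.
Hence
\begin{equation}\label{eq:outer}
u_i \text{ is an outer hyperedge of } B_i .
\end{equation}

Carry out this procedure in every component that contains a cloud.
Let $X_1$ consist of $X$ and the vertices $u_i,u_i'$ for all non-root clouds $B_i$.
Then $X_1\subseteq X\cup U$.
By~\eqref{eq:path}, two clouds lie in the same component of $\Gamma(X_1)$ if and only if they do so in $\Gamma(X\cup U)$.
So every component of $\Gamma(X_1)$ contains an even number of odd faces.

\medskip\noindent\emph{Correcting the parities.}
Adding $B_i$ to $\vf(G)[\cF(G)\cup X_1]$ connects the same faces as adding all edges within $W_i$.
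By Proposition~\ref{prop:joins}(b), there are even sets $Y_i\subseteq W_i$ such that $X_1$ is an $(\fodd(G)\oplus Y_1\oplus\dots\oplus Y_d)$-transversal.

Lemma~\ref{lem:cloud} gives a $Y_i$-transversal $S_i$ in $B_i$ with $|S_i|\le 3|I_i|-1$.
If $B_i$ is not a root and $u_i\notin X$, then \eqref{eq:path} and~\eqref{eq:outer} allow us to require $u_i\in S_i$.
Put
\[
S:=S_1\cup\dots\cup S_d\cup\{u_i' : B_i\text{ is not a root}\}.
\]
Then $X\cup S=X_1\cup S_1\cup\dots\cup S_d$.
This set is an odd cycle transversal of $G$ by Propositions~\ref{prop:joins}(a) and~\ref{prop:faces}.
At least one cloud is a root, so
\[
|S|\le\sum_{i=1}^d(3|I_i|-1)+(d-1)=3|\cI|-1.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is contained in the following corollary.

\begin{corollary}
Given a planar graph $G$ that contains an odd cycle, one can compute in polynomial time an odd cycle transversal $T$ and an odd cycle packing $\cP$ with $|T|\le3|\cP|-1$.
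\end{corollary}
\begin{proof}
We use induction on $|V(G)|$.
Embed $G$ and take $\cI$ and $U$ from Theorem~\ref{thm:extend}.
The graph $G-U$ has a transversal $X$ and a packing $\cP'$ with $|X|\le3|\cP'|$: take both empty if $G-U$ has no odd cycle, and use induction otherwise.
Add to $\cP'$ one odd cycle from the boundary of each face in $\cI$, and extend $X$ by Theorem~\ref{thm:extend}.
This gives $\cP$ and $T$.

The construction above takes polynomial time, and so do those in Section~\ref{sec:clouds}.
There each induction step reduces the number of nodes, and the only searches are over cycles of length at most six and sets of at most three hyperedges.
\end{proof}

\section{Structural properties of clouds}\label{sec:clouds}

We prove Lemma~\ref{lem:cloud} by repeatedly contracting the neighbourhood of a suitable node, as in the merging step of~\cite{PS}.
The main work is to find a node that can also accommodate a prescribed outer hyperedge.
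We start with a version of the reduced conflict graph of~\cite{PS,Sch}.

\begin{definition}[Reduced conflict graph]
Let $H$ be a connected plane hypergraph with at least two nodes, in which every hyperedge has at least two nodes.
Replace each hyperedge of size $2$ by an edge.
Replace each larger hyperedge $e$ by a cycle through its nodes, drawn closely around the star of $e$ in $B(H)$.
The face inside this cycle is the \emph{solid face} of $e$.
Then, as long as some bounded face has degree $2$, delete one of its edges, so that it is absorbed by the face on the other side of that edge.
The resulting plane multigraph $R$ is the \emph{reduced conflict graph} of $H$.
\end{definition}

The following properties are immediate from the construction.
\begin{itemize}
\item $R$ is connected and loopless, and its bounded faces have degree at least $3$.
\item The ends of any edge of $R$ are adjacent in $H$, and the nodes of a hyperedge of size $2$ are joined by an edge of $R$.
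\item A solid face is bounded by a cycle through exactly the nodes of its hyperedge.
\item The unbounded faces of $R$ and of $B(H)$ visit the same nodes in the same order.
\end{itemize}
Note also that every outer hyperedge contains two outer nodes, namely its predecessor and its successor on the boundary walk of the unbounded face of $B(H)$.

The next lemma rests on Euler's formula, like the related lemmas in~\cite{CFS,MYZ,PS}.
We adjust the weights along the boundary in order to control the outer hyperedges.

\begin{lemma}\label{lem:euler}
Let $H$ be a connected plane hypergraph with at least two nodes, in which every hyperedge has at least two nodes.
Then some node $x$ satisfies one of the following.
\begin{enumerate}[label=(\Alph*)]
\item $x$ is inner, and for every even $Y\subseteq N[x]$ there is a $Y$-transversal of size at most $3$ that contains all outer hyperedges through $x$.
\item $x$ is outer, and for every even $Y\subseteq N[x]$ there is a $Y$-transversal of size at most $2$.
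\end{enumerate}
If $H$ has an inner node and the unbounded face of $B(H)$ is bounded by a cycle with at most three nodes, then some node satisfies (A).
\end{lemma}
\begin{proof}
Let $W$ be the node set and $R$ the reduced conflict graph.
Call a face of $R$ \emph{exceptional} if it is the solid face of an outer hyperedge of size $3$ that contains an inner node.
Such a face has one inner node and two outer nodes.
We assign weights to the corners of the faces of $R$:
\begin{itemize}
\item each corner of the unbounded face has weight $\frac12$;
\item an exceptional face has weight $\frac14$ at its inner node and $\frac18$ at each of its outer nodes;
\item each corner of any other face, of degree $k$, has weight $\frac12-\frac1k$.
\end{itemize}
Let $w(x)$ be the total weight of the corners at $x$.
A bounded face of degree $k$ has total weight $\frac k2-1$, so Euler's formula gives
\begin{equation}\label{eq:euler}
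\sum_{x\in W}w(x)=|E(R)|-(|\cF(R)|-1)=|W|-1 .
\end{equation}
Hence some node $x$ has $w(x)<1$.

We claim that $x$ can be chosen inner under the additional hypothesis of the lemma.
In that case the unbounded face of $R$ is bounded by a cycle through $k\in\{2,3\}$ nodes.
By~\eqref{eq:euler} it suffices to show that these nodes have total weight greater than $k-1$.
Each of them has one corner in the unbounded face and at least one other corner.
This settles $k=2$.
For $k=3$ we need the other corners at these nodes to weigh more than $\frac12$ in total.
An outer node of degree at least $3$ contributes at least $\frac14$, and there is such a node because $R$ is connected and has an inner node.
The bounded face at an outer node of degree $2$ contains all three outer nodes, so it is not exceptional and contributes at least $\frac16$.
The total is at least $\frac14+\frac16+\frac16>\frac12$, which proves the claim.

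It remains to show that every node $x$ with $w(x)<1$ satisfies (A) or (B).
Let $y_1,\dots,y_r$ be the other ends of the edges of $R$ at $x$, in cyclic order.
They need not be distinct.
Call a corner at $x$ \emph{light} if its weight is less than $\frac14$.
A light corner belongs to a triangle, so the two nodes $y_i,y_{i+1}$ that flank it are adjacent.
Let $M$ be the set of hyperedges whose solid face has a non-light corner at $x$, and let $h:=|M|$.
Every node adjacent to $x$ lies in a member of $M$ or is one of the $y_i$.

Given an even set $Y\subseteq N[x]$, let $L$ consist of the nodes of $Y\setminus\{x\}$ that lie in no member of $M$.
Suppose that $L$ contains $s$ disjoint pairs, each flanking a light corner.
Take $M$, one hyperedge containing each pair, and one hyperedge joining $x$ to each unpaired node of $L$.
This is a $Y$-transversal, because the unpaired nodes of $Y$ are even in number and all connected to $x$.
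It contains $M$ and has size at most
\begin{equation}\label{eq:size}
h+|L|-s .
\end{equation}
Each node of $L$ is the end of an edge at $x$ that borders none of the $h$ corners defining $M$.
Therefore $h+|L|\le r$, and $h+|L|\le r-1$ if $0<h<r$.

\begin{description}
\item[Case 1: $x$ is inner.]
An outer hyperedge through $x$ has size at least $3$, and its corner at $x$ has weight at least $\frac14$.
So it belongs to $M$, and it suffices to make \eqref{eq:size} at most $3$.
All corners at $x$ have weight at least $\frac16$, so $r\le5$.
For $r\le3$ there is nothing to do.

If $r=4$, some corner is light, so $h<r$.
Then $h+|L|\le3$ unless $h=0$ and $|L|=4$, and in that case the light corner provides a pair.

If $r=5$, at least four corners are light, since $2\cdot\frac14+3\cdot\frac16=1$.
We may assume that $y_i,y_{i+1}$ flank a light corner for $i=1,\dots,4$.
If $h=1$, then $L\subseteq\{y_2,y_3,y_4\}$, and for $|L|=3$ we use the pair $y_2,y_3$.
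If $h=0$ and $|L|=4$, we find a pair because any four indices in $\{1,\dots,5\}$ include two consecutive ones.
If $h=0$ and $|L|=5$, we use $y_1,y_2$ and $y_3,y_4$.
In the remaining cases $h+|L|\le 3$.
Thus (A) holds.

\item[Case 2: $x$ is outer.]
Exactly one corner at $x$ belongs to the unbounded face, say the one between $y_r$ and $y_1$.
The other $r-1$ corners weigh at least $\frac18$ each and less than $\frac12$ together.
So $r\le4$, at most one of these corners is not light, and if one of them is not light then $r\le3$.

If $h=1$, then $h+|L|\le r-1\le2$.
Now let $h=0$.
We may assume $|L|\ge3$.
If $r=3$, a light corner provides a pair.
If $r=4$, the three corners between $y_1,\dots,y_4$ are light, and we find one pair for $|L|=3$ and two pairs for $|L|=4$.
So \eqref{eq:size} can be made at most $2$, and (B) holds.\qedhere
\end{description}
\end{proof}

When $N[x]$ is a clique, we will need to save one more hyperedge.
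For this we use the classification of cliques in map graphs by Chen, Grigni and Papadimitriou~\cite{CGP} (Section~2.2 of the arXiv version).
In their terms, (i) covers the rice-ball, (ii) the pizza and the pizza-with-crust, and (iii) the hamantasch.

\begin{theorem}[\cite{CGP}]\label{thm:cliques}
For every clique $Q$ in a plane hypergraph, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $|Q|\le4$;
\item some hyperedge contains all but at most one of the nodes of $Q$;
\item there are three hyperedges such that every node of $Q$ lies in at least two of them.
\end{enumerate}
\end{theorem}

\begin{definition}[Cheap node]
A node $x$ of a plane hypergraph is \emph{$k$-cheap} if for every even $Y\subseteq N[x]$ there is a $Y$-transversal of size at most $k$, and this transversal can be chosen to contain any one prescribed outer hyperedge through $x$.
\end{definition}

\begin{lemma}\label{lem:cheap}
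Every connected plane hypergraph $H$ has a node $x$ such that $x$ is $2$-cheap, or $x$ is $3$-cheap and $N[x]$ is not a clique.
\end{lemma}
\begin{proof}
If there is only one node, it is $2$-cheap.
Otherwise, as long as some hyperedge is contained in another one, delete it, and call the result $H_0$.
Then $H_0$ is connected, it has the same adjacencies as $H$, and all its hyperedges have at least two nodes.
Deleting an outer hyperedge makes all its nodes outer.
So if $x$ is inner in $H_0$, then every outer hyperedge of $H$ through $x$ is an outer hyperedge of $H_0$.
This gives two ways to show that $x$ is $k$-cheap in $H$:
\begin{enumerate}[label=(\alph*)]
\item $x$ is inner and $k$-cheap in $H_0$; or
\item for every even $Y\subseteq N[x]$ there is a $Y$-transversal of size at most $k-1$, to which we simply add the prescribed hyperedge.
\end{enumerate}
From now on we work in $H_0$.
A \emph{pocket} is a cycle of $B(H_0)$ that passes through at most three nodes and has a node strictly inside.

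\medskip\noindent\textbf{Case 1: There is no pocket.}
We claim that every clique $Q$ with $|Q|\ge4$ is contained in a hyperedge.
Choose a hyperedge $f$ that maximizes $|f\cap Q|$, and suppose that there is a node $y\in Q\setminus f$.

If $|f\cap Q|=2$, then four nodes of $Q$ and six hyperedges form a subdivision of $K_4$.
The boundary of its unbounded face is a pocket.
Otherwise, take distinct nodes $a_1,a_2,a_3\in f\cap Q$, and hyperedges $g_1,g_2,g_3$, not necessarily distinct, with $y,a_i\in g_i$.
The union of the three paths $f\,a_i\,g_i\,y$ contains three internally disjoint paths with common ends, one through each $a_i$.
Their common ends are $f$ and $y$ if the $g_i$ are distinct, and $f$ and the repeated $g_i$ otherwise.
Two of these paths form a cycle that encloses the third, and this cycle passes through at most three nodes.
So we again have a pocket, and the claim follows.

Consequently, for every even subset $Y$ of a clique there is a $Y$-transversal of size at most $1$.
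Take $x$ from Lemma~\ref{lem:euler}.
If $N[x]$ is a clique, then $x$ is $2$-cheap by (b).
Otherwise $x$ is $3$-cheap, by (a) if it satisfies (A) and by (b) if it satisfies (B).

\medskip\noindent\textbf{Case 2: There is a pocket.}
Choose a pocket $C$, if possible one on which every hyperedge has at least four nodes in $H_0$.
The part of $B(H_0)$ drawn in the closed disc bounded by $C$ is the incidence graph of a connected plane hypergraph $H_C$.
Its outer nodes and outer hyperedges are those on $C$.
Hyperedges strictly inside $C$ keep all their nodes, and those on $C$ keep at least two.
By the last statement of Lemma~\ref{lem:euler}, some node $x$ strictly inside $C$ satisfies (A) in $H_C$.

The node $x$ is inner in $H_0$, and every outer hyperedge of $H_0$ through $x$ lies on $C$.
The transversals given by (A) contain all hyperedges of $C$ through $x$.
In particular, they connect $x$ to every node that is adjacent to $x$ in $H_0$ but not in $H_C$.
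Given an even $Y\subseteq N[x]$, we may therefore replace each such node of $Y$ by $x$, counting modulo $2$, and apply (A).
This shows that $x$ is $3$-cheap.
We are done unless $Q:=N[x]$ is a clique, and in that case we show that $x$ is $2$-cheap.

Denote the prescribed outer hyperedge through $x$, if there is one, by $e$.
Then $e\subseteq Q$, and $e$ lies on $C$ and is contained in no other hyperedge.
Also $|e|\ge3$, since $e$ contains $x$ and two nodes of $C$.
We go through the cases of Theorem~\ref{thm:cliques}.

\begin{enumerate}[label=(\roman*)]
\item Let $|Q|\le4$.
If nothing is prescribed, split $Y$ into at most two pairs and take one hyperedge for each pair.
Otherwise $e$ misses at most one node of $Q$, so $e$ and at most one further hyperedge connect $Q$.

\item Let $f\supseteq Q\setminus\{y\}$ for a hyperedge $f$ and a node $y\in Q$.
If nothing is prescribed or $e=f$, then $f$ and a hyperedge joining $y$ to another node of $Q$ connect $Q$.
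Otherwise $e\not\subseteq f$, so $y\in e$.
As $e$ also meets $f$, the set $\{e,f\}$ connects $Q$.

\item Let every node of $Q$ lie in at least two of $f_1,f_2,f_3$, and assume that (ii) does not apply.
Each set $Q_i:=Q\setminus f_i$ then has at least two nodes and is contained in both $f_j$ with $j\ne i$.
Any two of the $f_i$ connect $Q$, so it suffices to show that a prescribed hyperedge $e$ must be one of them.

The hyperedges $f_1,f_2,f_3$ and two nodes from each $Q_i$ form a $2$-connected subgraph of $B(H_0)$.
The cycle bounding its unbounded face passes through at most three of the six nodes, so it is a pocket.
Each $f_i$ has at least four nodes.
By the choice of $C$ we conclude that $|e|\ge4$.

Suppose that $e\notin\{f_1,f_2,f_3\}$.
Then $e\not\subseteq f_i$, so there are nodes $m_i\in e\cap Q_i$ for $i=1,2,3$.
Let $m$ be a fourth node of $e$.
By symmetry, $m\in f_1\cap f_2$.
Each of $e,f_1,f_2$ is now joined in $B(H_0)$ to $m$, to $m_3$, and to the path $m_1\,f_3\,m_2$.
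This is a $K_{3,3}$ minor, contradicting planarity.\qedhere
\end{enumerate}
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Lemma~\ref{lem:cloud}]
Let $H$ be a connected plane hypergraph with node set $W$.
We use induction on $|W|$.
Take $x$ from Lemma~\ref{lem:cheap}.
If $x$ is $2$-cheap and $N[x]=W$, then $I:=\{x\}$ has the required property.
This includes the case $|W|=1$.

Otherwise we choose a set $D$ of hyperedges and two non-adjacent nodes $p,q$ as follows.
\begin{itemize}
\item If $x$ is $2$-cheap, choose a hyperedge $g$ that meets both $N[x]$ and $W\setminus N[x]$.
Let $D$ consist of $g$ and all hyperedges through $x$.
Put $p:=x$ and choose $q\in g\setminus N[x]$.
\item If $x$ is not $2$-cheap, then it is $3$-cheap and $N[x]$ is not a clique.
Let $D$ consist of all hyperedges through $x$, and choose non-adjacent nodes $p,q\in N[x]$.
\end{itemize}
Let $Z$ be the union of the hyperedges in $D$.
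In both cases the following holds.
\begin{itemize}
\item[($*$)] For every even $Y_Z\subseteq Z$ there is a $Y_Z$-transversal of size at most $3$, and it can be chosen to contain any one prescribed outer hyperedge from $D$.
\end{itemize}
In the second case this is the definition of $3$-cheap.
In the first case, choose an even set $Y_g\subseteq g$ with $Y_Z\oplus Y_g\subseteq N[x]$, which is possible because $g$ meets $N[x]$.
Then add $g$ to a suitable $(Y_Z\oplus Y_g)$-transversal of size at most $2$.

Contract the connected subgraph $B(H)[Z\cup D]$ to a single node $z$, and discard loops and parallel copies of edges.
All neighbours of this subgraph are hyperedges, so the result is the incidence graph of a connected plane hypergraph $H'$.
It has fewer nodes than $H$, and every outer hyperedge of $H$ that is not in $D$ is outer in $H'$.
Let $I'$ be the independent set of $H'$ given by induction, and define
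\[
I:=\begin{cases} I'\cup\{x\} & \text{if } z\notin I',\\ (I'\setminus\{z\})\cup\{p,q\} & \text{if } z\in I'.\end{cases}
\]
The node $x$ has no neighbour outside $Z$, and any node outside $Z$ with a neighbour in $Z$ is adjacent to $z$ in $H'$.
Hence $I$ is independent in $H$, and $|I|=|I'|+1$.

Let $Y\subseteq W$ be even, and let $e$ denote the prescribed outer hyperedge meeting $I$, if there is one.
Let $Y'$ consist of $Y\setminus Z$, together with $z$ if $|Y\cap Z|$ is odd.
If $e\notin D$, then $x\notin e$, so $e$ is an outer hyperedge of $H'$ that meets $I'$.
By induction, $H'$ has a $Y'$-transversal $S'$ with $|S'|\le3|I'|-1$ that contains $e$ if $e\notin D$.

By Proposition~\ref{prop:joins}(b), $S'$ is a $(Y\oplus Y_Z)$-transversal in $H$ for some even $Y_Z\subseteq Z$.
By ($*$), there is a $Y_Z$-transversal $S''$ with $|S''|\le3$ that contains $e$ if $e\in D$.
Then $S'\cup S''$ is a $Y$-transversal that contains $e$, and its size is at most $3|I'|+2=3|I|-1$.
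\end{proof}

\begin{remark}
The bound in Lemma~\ref{lem:cloud} is best possible.
Join $k$ copies of $K_4$ in a chain by $k-1$ bridges, and regard the edges as hyperedges.
Every independent set has at most $k$ nodes.
Let $Y$ be the set of nodes of odd degree in the edge set formed by the bridges and a perfect matching of each copy.
Every $Y$-join contains all bridges and at least two edges of each copy, so it has at least $3k-1$ edges.
A factor below $3$ in Theorem~\ref{thm:main} therefore cannot come from improving this lemma alone.
\end{remark}

\end{document}
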